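\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx,booktabs,enumitem,float}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\kmargin}{\textsc{$k$-margin-common-base}}

\title{Arborescences and Common Bases with Bounded Unpopularity Margin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unpopularity margin of a solution is the largest majority by which another solution defeats it. An arborescence with margin zero can be found in polynomial time if one exists, while minimizing the margin is NP-hard. We settle the cases in between: for every fixed $k$, an arborescence with margin at most $k$ can be found in polynomial time if one exists. The result holds for the common bases of a partition matroid and any linear matroid, and for integral skew-symmetric comparison margins bounded by $W$. On a ground set $E$, the running time is $(W|E|)^{O(k)}$. Such an algorithm was previously known for bipartite matchings and assignments. We show that a level algorithm recovers every minimal dual certificate once at most $4k$ of its levels are fixed. Under the Exponential Time Hypothesis, the exponent must be linear in $k$, already for colorful forests with strict rankings.
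\end{abstract}

\section{Introduction}

In many collective decisions each agent receives one element of a combinatorial structure and cares only about that element. In house allocation the structure is a matching. In liquid democracy it is an arborescence, and each voter has preferences over the people to whom she may delegate. A solution is \emph{popular}~\cite{Gar75} if it loses no head-to-head election against another solution.

Popular solutions need not exist. The standard additive relaxation is McCutchen's \emph{unpopularity margin}~\cite{McC08}, the largest number of votes by which a solution can be defeated. Minimizing it is NP-hard for matchings. Nevertheless, Kavitha, Kir\'aly, Matuschke, Schlotter and Schmidt-Kraepelin~\cite{assign} showed that a matching or an assignment with margin at most $k$ can be found in polynomial time for every fixed $k$.

For arborescences, Kavitha, Makino, Schlotter and Yokoi~\cite{arb} solved the case $k=0$, and proved NP-completeness when $k$ is part of the input. These results leave open whether the algorithm for fixed $k$ has a counterpart for arborescences, or under matroid constraints more generally. To the best of our knowledge, even the complexity of finding an arborescence with margin at most one was unknown. We show that such a counterpart exists.

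Our starting point is Cs\'aji's level algorithm for popular common bases with integral comparison margins~\cite{Csaji}. Its key observation is that the algorithm does not need transitive preferences. Skew-symmetry alone implies that an agent who demands an element whose level is already correct demands only such elements. We use this observation both to run a level algorithm in which some levels are prescribed and to analyze the point where it stops.

The new difficulty comes from the matroid. In the certificates for assignments, a margin of $k$ is charged to at most $k$ agents, who can be guessed. With a matroid there is a second source of unpopularity: the solution may fail to span the level sets of its certificate. This deficiency belongs to no particular agent. Moreover, exchanges that are harmless for a solution that spans its level sets can create a circuit in one that does not. We show that fixing $O(k)$ suitable levels is enough to overcome this.

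\subsection{Contributions and main results}

\begin{enumerate}[leftmargin=*,label=\textnormal{(\roman*)}]
\item \textbf{Common bases with bounded margin.}
For a partition matroid and a linear matroid on $E$, with comparison margins bounded by $W$, we find a common base with unpopularity margin at most $k$, or show that there is none, in time $(W|E|)^{O(k)}$. The algorithm is deterministic and uses only an independence oracle. Linearity is used in one lemma of the analysis, which we do not prove for arbitrary matroids.

\item \textbf{Arborescences and colorful forests.}
For every fixed $k$, we obtain polynomial-time algorithms for arborescences, branchings, colorful forests and colorful spanning trees. Preferences may be partial orders, and the voters may have polynomially bounded integer weights.

\item \textbf{A lower bound.}
For colorful forests in multigraphs the problem is W[2]-hard with parameter $k$, even with strict rankings of length two. It has no $f(k)|E|^{o(k)}$-time algorithm under the Exponential Time Hypothesis (ETH). The exponent in (i) is therefore optimal up to a constant factor.
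\end{enumerate}

Table~\ref{tab:results} places these results among the known ones.

\begin{table}[H]
\centering\small
\begin{tabularx}{\textwidth}{@{}lllX@{}}
\toprule
Solutions & $k=0$ & Fixed $k\ge1$ & $k$ in the input\\
\midrule
Assignments & P~\cite{assign} & P~\cite{assign} & NP-c~\cite{assign}\\
Branchings & P~\cite{branch} & \textbf{P} (Cor.~\ref{cor:apps}) & NP-c~\cite{branch}\\
Arborescences & P~\cite{arb} & \textbf{P} (Cor.~\ref{cor:apps}) & NP-c~\cite{arb}\\
Colorful forests & P~\cite{arb} & \textbf{P} (Cor.~\ref{cor:apps}) & NP-c, \textbf{W[2]-hard} (Thm.~\ref{thm:hard})\\
Common bases, linear matroid & P~\cite{arb,Csaji} & \textbf{P} (Thm.~\ref{thm:main}) & NP-c~\cite{arb}\\
\bottomrule
\end{tabularx}
\caption{Deciding whether a solution with unpopularity margin at most $k$ exists, with partial-order preferences. The last row also allows skew-symmetric margins written in unary. New results are in bold.}
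\label{tab:results}
\end{table}

\subsection{Related work}

Abraham et al.~\cite{AIKM} gave the first algorithm for popular matchings with one-sided preferences. Kavitha et al.~\cite{assign} introduced the level algorithm for assignments. They solved the margin-$k$ problem for assignments in $O(|E|^{k+1}n^{5/2})$ time, where $n$ is the number of agents, and proved it W[1]-hard for weak rankings. This is the closest earlier result, and we borrow its idea of guessing the agents who violate their dual constraints. The level algorithm was extended to matroids in~\cite{arb} and to integral margins in~\cite{Csaji}, in both cases for $k=0$ only.

For branchings, the margin can be minimized in polynomial time under weak rankings, but this is NP-hard under partial orders~\cite{branch}. Natsui and Takazawa~\cite{NT} proposed extending the study of the margin to branchings with weighted voters. Iwamasa et al.~\cite{IKMT} recently gave a polynomial-time algorithm for popular common independent sets with strict rankings and arbitrary voter weights. Their result concerns $k=0$.

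We use three classical techniques. Our rule for raising levels is that of ascending auctions~\cite{DGS,GS}. Weighted linear matroid intersection is encoded by a determinant in the usual way; see, e.g.,~\cite{CGM}. Finally, we use a maximal term of a polynomial to show that it does not vanish, as in the Combinatorial Nullstellensatz~\cite{Alon}.

\subsection{Paper Structure}

Section~\ref{sec:prelim} defines the problem and collects the matroid facts we need. In Section~\ref{sec:main} we give the dual certificates (Section~\ref{sec:cert}) and the level algorithm (Section~\ref{sec:level}). We then prove the lemma on linear matroids (Section~\ref{sec:anchor}) and combine these parts (Section~\ref{sec:proof}). Section~\ref{sec:apps} contains the applications and the lower bound. Section~\ref{sec:concl} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

For $X\subseteq E$, let $\chi_X$ be its characteristic vector. For $\ell\in\mathbb Z^E$ we write $\ell(X)=\sum_{e\in X}\ell(e)$. Vectors are compared coordinatewise, and $\vee,\wedge$ denote the coordinatewise maximum and minimum.

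\subsection{Common bases and unpopularity margins}

We use the model of~\cite{Csaji}. There is a set $A$ of $n$ agents, a partition of the ground set $E$ into classes $E_a$ $(a\in A)$, and a matroid $\M$ on $E$ with rank function $\rho$ and rank $n$. A \emph{common base} is a base $F$ of $\M$ with exactly one element $F(a)$ in each class $E_a$. We assume that one exists.

Each agent $a$ has a \emph{comparison margin} $w_a:E_a\times E_a\to\{-W,\dots,W\}$ with $w_a(e,f)=-w_a(f,e)$, where $W\ge1$ is an integer. A partial order corresponds to $w_a(e,f)=1$ if $a$ prefers $e$ to $f$, and $w_a(e,f)=0$ if $a$ prefers neither. For common bases $N$ and $F$, put
\[
\Delta(N,F)=\sum_{a\in A}w_a\bigl(N(a),F(a)\bigr),
\qquad
\mu(F)=\max_N\Delta(N,F).
\]
The number $\mu(F)$ is the \emph{unpopularity margin} of $F$. It is zero exactly when $F$ is popular.

\medskip\noindent
\begin{tabularx}{\textwidth}{@{\hspace{\parindent}}lX}
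\multicolumn{2}{@{\hspace{\parindent}}l}{\kmargin}\\
\textbf{Input:} & Classes $E_a$ and margins $w_a$ for $a\in A$, and an independence oracle for $\M$.\\
\textbf{Question:} & Is there a common base $F$ with $\mu(F)\le k$?
\end{tabularx}

\subsection{Matroids and minimum-weight bases}

A matroid is \emph{linear} if it is representable over some field. We refer to~\cite{Oxley,Schrijver} for standard facts, including polynomial-time algorithms for weighted matroid intersection and submodular function minimization. We use the following two theorems.

\emph{Weight splitting}~\cite{Frank}. Let $N$ be a common base of two matroids that maximizes an integral weight function $u$. Then $u=u_1+u_2$ for integral $u_1,u_2$ such that $N$ is a $u_i$-maximum base of the $i$-th matroid, for $i=1,2$.

\emph{Rado's theorem} (see~\cite{Oxley}). Sets $Z_1,\dots,Z_s$ in a matroid have an independent system of distinct representatives if and only if the union of any $j$ of them has rank at least $j$, for every $j$.

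For $\ell\in\mathbb Z^E$, let $\beta(\ell)$ be the minimum of $\ell(B)$ over all bases $B$ of $\M$. The bases attaining it are called \emph{$\ell$-minimum}. They are the bases of a matroid $\M_\ell$, whose rank function we denote by $\rho_\ell$. For $X\subseteq E$ define
\[
\sigma_\ell(X)=\beta(\ell+\chi_X)-\beta(\ell).
\]

\begin{lemma}[Minimum bases]\label{lem:bases}
Let $\ell,\ell'\in\mathbb Z^E$ and $X\subseteq E$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $\beta(\ell)+\beta(\ell')\le\beta(\ell\vee\ell')+\beta(\ell\wedge\ell')$. In particular, $\sigma_\ell$ is supermodular.
\item $\sigma_\ell(X)=\min\{|B\cap X|:B\text{ is $\ell$-minimum}\}=n-\rho_\ell(E\setminus X)$.
\item For every base $F$ there is an $\ell$-minimum base $B$ with $|F\setminus B|\le\ell(F)-\beta(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add a constant to both vectors to make them nonnegative. The greedy algorithm gives $\beta(\ell)=\sum_{i\ge0}\bigl(n-\rho(\{e:\ell(e)\le i\})\bigr)$. Now apply the submodularity of $\rho$ for each $i$.

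For (2), sort $E$ by $\ell$, putting elements of $X$ last within ties. This order is nondecreasing for both $\ell$ and $\ell+\chi_X$. The greedy base is thus minimum for both vectors, and it has $\sigma_\ell(X)$ elements in $X$. An $\ell$-minimum base with fewer elements in $X$ would have $(\ell+\chi_X)$-weight below $\beta(\ell+\chi_X)$.

For (3), a base that is not $\ell$-minimum can be improved by a single exchange, and each improvement lowers the weight by at least one.
\end{proof}

\section{Common bases with bounded unpopularity margin}\label{sec:main}

This section proves our main result.

\begin{theorem}\label{thm:main}
If $\M$ is linear, then for every $k\ge1$, \kmargin\ can be solved deterministically with $(W|E|)^{O(k)}$ operations and oracle calls. A common base with unpopularity margin at most $k$ is found whenever one exists. No representation of $\M$ needs to be given.
\end{theorem}

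\subsection{Dual certificates}\label{sec:cert}

We regard $\ell\in\mathbb Z^E$ as an assignment of \emph{levels} to the elements. For $e\in E_a$ let
\[
c_\ell(e)=\max_{f\in E_a}\bigl(w_a(f,e)+\ell(f)\bigr).
\]
Taking $f=e$ shows that $c_\ell(e)\ge\ell(e)$. We call $e$ \emph{$\ell$-admissible} if equality holds. This is the admissibility condition of~\cite{Csaji}, for the multichain of sets $\{e:\ell(e)\le i\}$; we do not require these sets to be flats. For a common base $F$, put
\begin{equation}\label{eq:gap}
\gap_\ell(F)=c_\ell(F)-\beta(\ell)
=\bigl(\ell(F)-\beta(\ell)\bigr)+\sum_{e\in F}\bigl(c_\ell(e)-\ell(e)\bigr).
\end{equation}
All terms on the right are nonnegative integers. The first is the deficiency of $F$ in the matroid, and the others are charged to the agents. Adding a constant to all levels does not change admissibility, $\sigma_\ell$ or $\gap_\ell$. Set $L=2W|E|$.

\begin{lemma}[Dual certificates]\label{lem:cert}
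Every common base $F$ satisfies $\mu(F)\le\gap_\ell(F)$ for all $\ell\in\mathbb Z^E$. Equality holds for some $\ell\in\{0,\dots,L\}^E$.
\end{lemma}

\begin{proof}
Let $u(e)=w_a(e,F(a))$ for $e\in E_a$. For every common base $N$ we have $u(N(a))+\ell(N(a))\le c_\ell(F(a))$. Summing over the agents gives
\[
\Delta(N,F)\le c_\ell(F)-\ell(N)\le\gap_\ell(F).
\]
Both inequalities are tight if $N$ is $\ell$-minimum and each $N(a)$ maximizes $u+\ell$ on $E_a$.

Choose $N$ with $\Delta(N,F)=\mu(F)$, and split $u=u_1+u_2$, where $u_2$ belongs to $\M$ and $u_1$ to the partition matroid. Then $\ell=-u_2$ satisfies both conditions.

Suppose that two consecutive values $\theta<\theta'$ of $\ell$ differ by more than $2W$. Lower all levels that are at least $\theta'$ by one. The order of the levels is unchanged, so $N$ remains minimum. Before the change, every lowered element had a strictly larger value of $u+\ell$ than every element that was not lowered. Hence $N(a)$ still maximizes $u+\ell$ on $E_a$. We repeat this until consecutive values differ by at most $2W$, and then shift the smallest level to zero.
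\end{proof}

A \emph{$k$-certificate} is a vector $\ell\in\{0,\dots,L\}^E$ such that $\gap_\ell(F)\le k$ for some common base $F$. By Lemma~\ref{lem:cert}, we have a yes-instance if and only if a $k$-certificate exists. Given $\ell$, we can test this property and find $F$ by computing a common base of minimum $c_\ell$-weight. It remains to search for $\ell$.

\subsection{The level algorithm}\label{sec:level}

A \emph{seed} is a pair $(Q,\lambda)$ with $Q\subseteq E$ and $\lambda\in\{0,\dots,L\}^Q$. Fix a seed, and call an agent $a$ \emph{free} if $E_a\cap Q=\emptyset$. For $X\subseteq E$, let $\Gamma_\ell(X)$ be the set of free agents that have an $\ell$-admissible element in $X$, and put
\[
\psi_\ell(X)=\sigma_\ell(X)-|\Gamma_\ell(X)|.
\]
Thus $\psi_\ell(X)$ compares the number of elements that a minimum base must use in $X$ with the number of free agents willing to take one. We call $\ell$ \emph{$Q$-balanced} if $\psi_\ell(X)\le0$ for all $X\subseteq E\setminus Q$.

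The algorithm starts with $\ell=\lambda$ on $Q$ and $\ell=0$ elsewhere, and repeats the following steps.
\begin{enumerate}
\item Find the inclusionwise minimal maximizer $U$ of $\psi_\ell$ among the subsets of $E\setminus Q$.
\item If $U=\emptyset$, return $\ell$.
\item Replace $\ell$ by $\ell+\chi_U$. If some level exceeds $L$, stop without output.
\end{enumerate}
The function $\psi_\ell$ is supermodular, since $|\Gamma_\ell(\cdot)|$ is submodular. Hence $U$ is unique and can be found in polynomial time. There are at most $|E|L+1$ iterations. Since $\psi_\ell(\emptyset)=0$, any returned vector is $Q$-balanced.

The first part of the next lemma is the level-transfer argument of~\cite{Csaji}. It is the step that relies on skew-symmetry.

\begin{lemma}[Level transfer]\label{lem:transfer}
Let $\ell\le\ell'$ and $T=\{e:\ell(e)=\ell'(e)\}$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item If $f\in E_a\cap T$ is $\ell'$-admissible, then $f$ is $\ell$-admissible, and all $\ell$-admissible elements of $E_a$ lie in $T$.
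\item For every $U\subseteq E$ we have $\psi_\ell(U)\le\psi_\ell(U\setminus T)+\psi_{\ell'}(U\cap T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have $c_\ell(f)\le c_{\ell'}(f)=\ell'(f)=\ell(f)$, so $f$ is $\ell$-admissible. If $e\in E_a$ is $\ell$-admissible, then
\[
\ell(e)\ge w_a(f,e)+\ell(f)
\quad\text{and}\quad
\ell'(f)\ge w_a(e,f)+\ell'(e).
\]
Adding these inequalities cancels the margins and gives $\ell(e)\ge\ell'(e)$. Thus $e\in T$.

For (2), the vectors $\ell+\chi_U$ and $\ell'$ have minimum $\ell+\chi_{U\setminus T}$ and maximum $\ell'+\chi_{U\cap T}$. Lemma~\ref{lem:bases}(1) therefore gives
\[
\sigma_\ell(U)\le\sigma_\ell(U\setminus T)+\sigma_{\ell'}(U\cap T).
\]
By (1), the sets $\Gamma_\ell(U\setminus T)$ and $\Gamma_{\ell'}(U\cap T)$ are disjoint subsets of $\Gamma_\ell(U)$. The claim follows.
\end{proof}

\begin{lemma}[Update invariant]\label{lem:invariant}
Suppose that $\ell^*\in\{0,\dots,L\}^E$ is $Q$-balanced and agrees with $\lambda$ on $Q$. Then the level algorithm returns a vector $\ell\le\ell^*$ that agrees with $\ell^*$ on $Q$.
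\end{lemma}

\begin{proof}
Levels in $Q$ never change, and initially $\ell\le\ell^*$. Suppose that $\ell\le\ell^*$ before an iteration, and let $T$ be the set where the two vectors agree. Since $\psi_{\ell^*}(U\cap T)\le0$, Lemma~\ref{lem:transfer}(2) gives $\psi_\ell(U)\le\psi_\ell(U\setminus T)$. The minimality of $U$ implies $U\cap T=\emptyset$. Hence $\ell+\chi_U\le\ell^*$, and no level ever exceeds $L$.
\end{proof}

\subsection{Anchors in linear matroids}\label{sec:anchor}

The level algorithm only guarantees that part of a \emph{minimum} base can be distributed to the agents. The solution we seek need not be a minimum base, so we have to transfer exchanges from the one to the other.

Throughout this subsection, fix $\ell\in\mathbb Z^E$, an $\ell$-minimum base $B$, a common base $F$, and sets $D_a\subseteq E_a$ with $F(a)\in D_a$. Let $\delta=\ell(F)-\beta(\ell)$. For $Y\subseteq E$ write $A_Y=\{a:F(a)\in Y\}$. A pair $(Y,C)$ is a \emph{replacement} if
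\begin{enumerate}[label=\textnormal{(R\arabic*)}]
\item $Y$ is disjoint from the symmetric difference $F\triangle B$, and $B$ is $(\ell-\chi_Y)$-minimum;
\item $D_a\subseteq Y$ for every $a\in A_Y$;
\item $C$ consists of one element of $D_a$ for each $a\in A_Y$, and $(B\setminus Y)\cup C$ is an $\ell$-minimum base.
\end{enumerate}

A replacement need not be compatible with $F$. Take independent vectors $g,y$ and two copies $f,y'$ of $g+y$. Let the classes be $\{f,g\}$ and $\{y,y'\}$, with $g$ at level $0$ and the other elements at level $1$. Take $B=\{g,y\}$ and $F=\{f,y\}$, and let the sets $D_a$ be $\{f\}$ and $\{y,y'\}$. Then $(\{y,y'\},\{y'\})$ is a replacement, but $\{f,y'\}$ is a circuit.

The next lemma shows that $\delta$ elements, which we call \emph{anchors}, meet all such obstructions. The common base it provides may differ from $F$ outside $Y$ as well.

\begin{lemma}[Anchors]\label{lem:anchor}
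If $\M$ is linear, then there is a set $P\subseteq F$ with $|P|\le\delta$ and the following property. For every replacement $(Y,C)$ with $Y\cap P=\emptyset$, there is a common base $F'\supseteq C$ such that $\ell(F')\le\ell(F)$ and $F'(a)\in D_a$ for all $a\in A$.
\end{lemma}

\begin{proof}
We encode the candidates for $F'$ in a determinant, and read off the anchors from a maximal term of its expansion.

\medskip\noindent\textbf{The matrix.}
Represent $\M$ by vectors $v_e\in\mathbb F^B$ over a field $\mathbb F$ so that the elements of $B$ are the unit vectors. If $v_e(b)\ne0$, then $B-b+e$ is a base, and so $\ell(e)\ge\ell(b)$. For an indeterminate $t$, we can therefore define vectors $\tilde v_e\in\mathbb F[t]^B$ by
\[
\tilde v_e(b)=v_e(b)\,t^{\ell(e)-\ell(b)}.
\]
For every set $I$ of $n$ elements,
\begin{equation}\label{eq:scale}
\det(\tilde v_e)_{e\in I}=t^{\ell(I)-\beta(\ell)}\det(v_e)_{e\in I}.
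\end{equation}
By the \emph{constant term} of an expression we always mean its value at $t=0$.

Let $A_0=\{a:F(a)\in B\}$ and $A_1=A\setminus A_0$. Write $B=\{b_a:a\in A\}$, where $b_a=F(a)$ for $a\in A_0$ and the elements of $B\setminus F$ are indexed arbitrarily by $A_1$. In this way the rows are indexed by $A$. Take an indeterminate $x_e$ for each $a\in A_0$ and $e\in D_a$. Let $H$ be the $A\times A$ matrix whose column $a$ is
\[
\sum_{e\in D_a}x_e\tilde v_e\quad(a\in A_0),
\qquad\qquad
\tilde v_{F(a)}\quad(a\in A_1).
\]
By multilinearity,
\begin{equation}\label{eq:expand}
\det H=\sum_I\Bigl(\prod_{a\in A_0}x_{I(a)}\Bigr)\det(\tilde v_{I(a)})_{a\in A},
\end{equation}
where $I$ ranges over the choices with $I(a)\in D_a$ for $a\in A_0$ and $I(a)=F(a)$ for $a\in A_1$.

Define a digraph on $A$ with an arc $a\to a'$ whenever $a\in A_0$ and $H[a',a]$ has a nonzero constant term. Equivalently, some $e\in D_a$ has $v_e(b_{a'})\ne0$ and $\ell(e)=\ell(b_{a'})$. No arc leaves an agent of $A_1$. We call the strong components contained in $A_0$ \emph{blocks}.

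\medskip\noindent\textbf{Expansion by blocks.}
The variables of a block $J$ are the $x_e$ with $e\in D_a$ and $a\in J$. To \emph{reset} $J$ means to substitute $x_e=\chi_F(e)$ for these variables. This turns the columns $H[A,J]$ into the columns $\mathrm{Id}[A,J]$ of the identity matrix. Hence the constant term $p_J$ of $\det H[J,J]$ is a nonzero polynomial in the variables of $J$, and resetting $J$ sends it to $1$.

We work in the ring $\Lambda$ of formal power series in $t$ with coefficients in $\mathbb F[x][\,p_J^{-1}:J\text{ a block}\,]$. Every $H[J,J]$ is invertible over $\Lambda$. Substituting constants for the variables of a block $J$ is a ring homomorphism $\Lambda\to\Lambda$ that fixes $t$, provided that $p_J$ is not sent to zero. We write $\equiv$ for congruence modulo $t^{\delta+1}$, which such substitutions preserve.

Define an $A\times A$ matrix $R$ by $R[A,A_1]=H[A,A_1]$ and
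\[
R[A,J]=H[A,J]\,H[J,J]^{-1}-\mathrm{Id}[A,J]\qquad\text{for every block }J.
\]
Then $R[J,J]=0$. The columns $R[A,J]$ involve only the variables of $J$, and they vanish when $J$ is reset. Expanding by multilinearity in the columns of $A_0$ gives
\[
\Phi:=\frac{\det H}{\prod_J\det H[J,J]}=\sum_{S\subseteq A_0}\det R[S\cup A_1,S\cup A_1].
\]
For a family $\K$ of blocks, let $\Phi_\K$ be the sum of the terms for which $S$ meets exactly the blocks in $\K$. Then $\Phi=\sum_\K\Phi_\K$. The part $\Phi_\K$ involves only variables of blocks in $\K$, and it vanishes when any one of these blocks is reset.

Resetting all blocks shows that $\Phi_\emptyset=\det(\tilde v_{F(a)})_{a\in A}$. By~\eqref{eq:scale}, this is $t^\delta$ times a nonzero element of $\mathbb F$. We may therefore fix an \emph{inclusionwise maximal} family $\K$ with $\Phi_\K\not\equiv0$.

\medskip\noindent\textbf{Choice of the anchors.}
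There are a set $S$ meeting exactly the blocks in $\K$ and a permutation $\pi$ of $S\cup A_1$ such that
\[
\prod_{a\in S\cup A_1}R[\pi(a),a]\not\equiv0.
\]
Call $a\in S$ \emph{costly} if $t$ divides $R[\pi(a),a]$. At most $\delta$ agents are costly. We set $P=\{F(a):a\text{ is costly}\}$.

We claim that from every block $J\in\K$ there is a directed path to a costly agent or to $A_1$. Take $a\in S\cap J$, and suppose that $a$ is not costly. Then $R[\pi(a),a]$ has a nonzero constant term. Since $R[J,J]=0$, we have $\pi(a)\notin J$, and so $R[\pi(a),J]=H[\pi(a),J]\,H[J,J]^{-1}$. Hence some entry of $H[\pi(a),J]$ has a nonzero constant term, and there is an arc from $J$ to $\pi(a)$. Either $\pi(a)\in A_1$, or $\pi(a)$ is an agent of $S$ in another block, and we repeat the argument with $\pi(a)$. The process ends because the strong components form an acyclic digraph. This proves the claim.

\medskip\noindent\textbf{Substituting a replacement.}
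Let $(Y,C)$ be a replacement with $Y\cap P=\emptyset$. By (R1), we have $A_Y\subseteq A_0$ and $B\cap Y=\{b_a:a\in A_Y\}$.

No arc leaves $A_Y$. Indeed, let $a\in A_Y$ and $a\to a'$. Then some $e\in D_a\subseteq Y$ has the same level as $b_{a'}$, and $B-b_{a'}+e$ is a base. As $B$ is $(\ell-\chi_Y)$-minimum, this forces $b_{a'}\in Y$, that is, $a'\in A_Y$. It follows that $A_Y$ is a union of blocks. It contains no costly agent and no agent of $A_1$, so by the claim it contains no block of $\K$.

Substitute $x_e=\chi_C(e)$ for the variables of the blocks in $A_Y$, and denote the result by a bar. By (R3) and~\eqref{eq:scale}, the vectors $\tilde v_e$ of $(B\setminus Y)\cup C$ have a determinant that is a nonzero element of $\mathbb F$. Up to sign, it equals $\det\bar H[A_Y,A_Y]$. At $t=0$ this matrix is block triangular with respect to the strong components. Hence $\bar p_J\ne0$ for every block $J\subseteq A_Y$, and the substitution is defined on $\Lambda$.

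For $\J\subseteq\K$, let $\bar\Phi^{\J}$ be obtained from $\bar\Phi$ by resetting the blocks in $\J$. It is the sum of the parts $\bar\Phi_{\K'}$ with $\K'\cap\J=\emptyset$. By inclusion--exclusion,
\[
\sum_{\J\subseteq\K}(-1)^{|\J|}\bar\Phi^{\J}
=\sum_{\K'\supseteq\K}\bar\Phi_{\K'}
\equiv\bar\Phi_\K=\Phi_\K\not\equiv0.
\]
The congruence holds by the maximality of $\K$. The equality after it holds because no block of $\K$ lies in $A_Y$. If $\bar\Phi\equiv0$ held, every term on the left would be congruent to zero. Thus $\bar\Phi\not\equiv0$.

Since $\det\bar H$ is $\bar\Phi$ times a unit of $\Lambda$, also $\det\bar H\not\equiv0$. So some term of~\eqref{eq:expand} survives the substitution and is not divisible by $t^{\delta+1}$. The corresponding set $I$ contains $C$. By~\eqref{eq:scale}, it is a base with $\ell(I)\le\beta(\ell)+\delta=\ell(F)$. We take $F'=I$.
\end{proof}

\subsection{Few fixed levels suffice}\label{sec:proof}

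A $k$-certificate is \emph{minimal} if no other $k$-certificate is coordinatewise at most it.

\begin{lemma}[Small seeds]\label{lem:seed}
Let $\M$ be linear and let $\ell^*$ be a minimal $k$-certificate. Then there is a seed $(Q,\lambda)$ with $|Q|\le4k$ on which the level algorithm returns $\ell^*$.
\end{lemma}

\begin{proof}
Let $F$ be a common base with $\gap_{\ell^*}(F)\le k$, and let $\delta=\ell^*(F)-\beta(\ell^*)$. Call an agent $a$ \emph{loaded} if $F(a)$ is not $\ell^*$-admissible. By~\eqref{eq:gap}, at most $k-\delta$ agents are loaded. Put $D_a=\{F(a)\}$ if $a$ is loaded. Otherwise let $D_a$ be the set of $\ell^*$-admissible elements of $E_a$. By Lemma~\ref{lem:bases}(3), there is an $\ell^*$-minimum base $B$ with $|F\setminus B|\le\delta$. Apply Lemma~\ref{lem:anchor} to $\ell^*$, $B$, $F$ and the sets $D_a$, and let $P$ be the set of anchors.

\medskip\noindent\textbf{The seed.}
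Let
\[
Q=(F\triangle B)\cup P\cup\{F(a):a\text{ is loaded}\}\cup\{F(a):E_a\cap(B\setminus F)\ne\emptyset\},
\]
and let $\lambda$ be the restriction of $\ell^*$ to $Q$. Then $|Q|\le2\delta+\delta+(k-\delta)+\delta\le4k$. An agent $a$ is free exactly when $F(a)\notin Q$, and free agents are not loaded. For $X\subseteq E\setminus Q$, Lemma~\ref{lem:bases}(2) gives
\[
\sigma_{\ell^*}(X)\le|B\cap X|=|F\cap X|\le|\Gamma_{\ell^*}(X)|.
\]
Thus $\ell^*$ is $Q$-balanced. By Lemma~\ref{lem:invariant}, the algorithm returns a $Q$-balanced vector $\ell\le\ell^*$ that agrees with $\ell^*$ on $Q$.

Suppose that $\ell\ne\ell^*$. Let $d\ge1$ be the largest entry of $\ell^*-\ell$, let $Y$ be the set where it is attained, and put
\[
\ell^\circ=\ell^*-\chi_Y.
\]
Then $Y\cap Q=\emptyset$ and $\ell^\circ\in\{0,\dots,L\}^E$. We show that $\ell^\circ$ is a $k$-certificate, which contradicts the minimality of $\ell^*$.

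\medskip\noindent\textbf{Conditions (R1) and (R2).}
We have $\ell^\circ\le\ell+(d-1)\chi_E$, with equality on $Y$. Lemma~\ref{lem:transfer}(2) and invariance under adding a constant give
\begin{equation}\label{eq:balanced}
\psi_{\ell^\circ}(X)\le\psi_\ell(X)\le0\qquad(X\subseteq Y).
\end{equation}
Next, $\ell^*\le\ell^\circ+\chi_E$, with equality exactly on $Y$. For $a\in\Gamma_{\ell^\circ}(Y)$, let $Z_a\ne\emptyset$ be the set of $\ell^\circ$-admissible elements of $E_a\cap Y$. Since $a$ is not loaded, Lemma~\ref{lem:transfer}(1) gives
\begin{equation}\label{eq:ZD}
Z_a\subseteq D_a\subseteq Y.
\end{equation}
In particular $F(a)\in Y$, so $\Gamma_{\ell^\circ}(Y)\subseteq A_Y$. Consequently,
\begin{align*}
|A_Y|=|B\cap Y|=\ell^*(B)-\ell^\circ(B)
&\le\beta(\ell^*)-\beta(\ell^\circ)\\
&=\sigma_{\ell^\circ}(Y)\le|\Gamma_{\ell^\circ}(Y)|\le|A_Y|.
\end{align*}
Equality holds throughout. Hence $B$ is $\ell^\circ$-minimum, $\Gamma_{\ell^\circ}(Y)=A_Y$, and
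\begin{equation}\label{eq:drop}
\sigma_{\ell^\circ}(Y)=\beta(\ell^*)-\beta(\ell^\circ)=|A_Y|.
\end{equation}
Together with~\eqref{eq:ZD}, this proves (R1) and (R2).

\medskip\noindent\textbf{Condition (R3).}
By Lemma~\ref{lem:bases}(2) and~\eqref{eq:drop}, the set $B\setminus Y$ is a maximal independent subset of $E\setminus Y$ in $\M_{\ell^\circ}$. In the contraction $\M_{\ell^\circ}/(E\setminus Y)$, a set $Z\subseteq Y$ has rank
\[
\sigma_{\ell^\circ}(Y)-\sigma_{\ell^\circ}(Y\setminus Z)=|A_Y|-\sigma_{\ell^\circ}(Y\setminus Z).
\]
Let $A'\subseteq A_Y$ and $Z=\bigcup_{a\in A'}Z_a$. Then $\Gamma_{\ell^\circ}(Y\setminus Z)\subseteq A_Y\setminus A'$. By~\eqref{eq:balanced}, the rank of $Z$ in the contraction is at least $|A'|$. Rado's theorem yields a set $C$, independent in the contraction, with one element from each $Z_a$.

Thus $(B\setminus Y)\cup C$ is an $\ell^\circ$-minimum base. Its $\ell^*$-weight is $\beta(\ell^\circ)+|A_Y|=\beta(\ell^*)$, so it is $\ell^*$-minimum as well. By~\eqref{eq:ZD}, the pair $(Y,C)$ is a replacement.

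\medskip\noindent\textbf{A smaller certificate.}
Since $Y\cap P=\emptyset$, Lemma~\ref{lem:anchor} gives a common base $F'\supseteq C$ with $\ell^*(F')\le\ell^*(F)$ and $F'(a)\in D_a$ for all $a$. Loaded agents keep their elements, and the others receive $\ell^*$-admissible ones. By~\eqref{eq:gap}, we have $\gap_{\ell^*}(F')\le k$.

We have $c_{\ell^\circ}\le c_{\ell^*}$ everywhere. Each $e\in C$ is admissible for both vectors, so $c_{\ell^\circ}(e)=c_{\ell^*}(e)-1$. Using $|C|=|A_Y|$ and~\eqref{eq:drop}, we obtain
\[
\gap_{\ell^\circ}(F')\le\bigl(c_{\ell^*}(F')-|A_Y|\bigr)-\bigl(\beta(\ell^*)-|A_Y|\bigr)=\gap_{\ell^*}(F')\le k.
\]
This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the level algorithm on every seed with $|Q|\le4k$. For each returned vector $\ell$, compute a common base $F$ of minimum $c_\ell$-weight, and output it if $\gap_\ell(F)\le k$. If this never happens, report that there is no solution.

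By Lemma~\ref{lem:cert}, every output satisfies $\mu(F)\le k$. Conversely, if some common base has margin at most $k$, then a $k$-certificate exists, and hence so does a minimal one. By Lemma~\ref{lem:seed}, it is among the returned vectors.

There are at most $\bigl(|E|(L+1)+1\bigr)^{4k}$ seeds. Each takes time polynomial in $|E|$ and $W$, and $\M$ is accessed only through its oracle.
\end{proof}

\section{Arborescences and colorful forests}\label{sec:apps}

We now apply Theorem~\ref{thm:main} to the models of~\cite{branch,arb}. In a digraph, each vertex has preferences over its entering arcs. A \emph{branching} is an acyclic arc set in which at most one arc enters each vertex. An \emph{arborescence} is a branching that enters every vertex except a given root. In an edge-colored multigraph, each color is an agent with preferences over the edges of that color. A forest is \emph{colorful} if its edges have distinct colors. In all cases, receiving nothing is an agent's worst outcome, and a solution is compared with the solutions of the same kind.

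\subsection{Fixed margins are solvable}

\begin{corollary}\label{cor:apps}
For every fixed $k\ge1$, we can find in polynomial time an arborescence, a branching, a colorful forest or a colorful spanning tree with unpopularity margin at most $k$, or decide that none exists. The same holds for the common independent sets of a partition matroid and a linear matroid. The agents may have partial-order preferences and positive integer weights written in unary.
\end{corollary}

\begin{proof}
Let $w_a$ be the vote of $a$ multiplied by her weight, so that $W$ is polynomially bounded. We use the reductions of~\cite{arb} and check that they preserve linearity.

Arborescences are the common bases obtained by taking the arcs entering each non-root vertex as a class and letting $\M$ be the graphic matroid. This matroid is linear.

For common independent sets, add a worst element to each class to stand for receiving nothing. Take the direct sum of the given matroid and the free matroid on the new elements, and truncate it to rank $n$. Truncation preserves linearity, possibly over a larger field. The common bases correspond bijectively to the original common independent sets, and all votes are preserved. This covers branchings and colorful forests.

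For colorful spanning trees with $r\le n$ edges, add the same new elements. Take the direct sum of the graphic matroid and the uniform matroid of rank $n-r$ on them. Both are representable over $\mathbb Q$.
\end{proof}

\subsection{The exponent must grow}

\begin{theorem}\label{thm:hard}
Deciding whether a multigraph has a colorful forest with unpopularity margin at most $k$ is NP-complete and W[2]-hard with parameter $k$. Under ETH, it cannot be solved in time $f(k)|E|^{o(k)}$ for any computable function $f$. This holds even if every color has two edges and all rankings are strict.
\end{theorem}

\begin{proof}
The margin of a given forest can be computed by weighted matroid intersection, so the problem is in NP. We reduce from \textsc{dominating-set}, which is NP-hard and W[2]-hard, and has no $f(k)|V|^{o(k)}$-time algorithm under ETH~\cite{Cygan}.

We describe a house allocation instance. To obtain the multigraph, take a star with one leaf per house. For each agent and each house acceptable to her, add an edge of her color from the center to that leaf. The colorful forests are then exactly the matchings.

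Let $G=(V,E_G)$ and $k\le|V|$ be given. For each $u\in V$, create a house $h_u$ and houses $g_{u,1},\dots,g_{u,k+1}$. For each $u\in V$, each $i\le k+1$ and each $v$ equal or adjacent to $u$, create three agents of \emph{type} $(u,i,v)$ with preference list $h_v\succ g_{u,i}$. In every matching, at least one agent of each type is unmatched.

Let $S$ be a dominating set with $|S|\le k$, and let $v(u)\in S$ dominate $u$. Let $F$ give $g_{u,i}$ to the first agent of type $(u,i,v(u))$, and $h_v$ to the second agent of type $(v,1,v)$. Set $p(h_v)=2$ for $v\in S$, set $p=1$ on all other houses, and set $p=0$ for being unmatched. Let $\varepsilon_a=1$ if $p(F(a))=2$, and $\varepsilon_a=0$ otherwise. For every matching $N$,
\[
w_a(N(a),F(a))\le p(N(a))-p(F(a))+\varepsilon_a.
\]
Indeed, an agent who improves either was unmatched or moves from price $1$ to price $2$. An agent who becomes worse off loses at most $1+\varepsilon_a$ in price. Since $F$ uses every house, summing gives $\Delta(N,F)\le|S|\le k$.

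Conversely, let $\mu(F)\le k$. For each $u$, some house $g_{u,i}$ is used by $F$, since otherwise $k+1$ unmatched agents could take these houses. Let $a_u$ be an agent holding such a house, and let her type be $(u,i(u),v(u))$. Then $S=\{v(u):u\in V\}$ is a dominating set.

For each $v\in S$, choose one $u$ with $v(u)=v$. Move $a_u$ to $h_v$, evict the holder of $h_v$ if there is one, and give $g_{u,i(u)}$ to an unmatched agent of the same type as $a_u$. In the resulting matching, $2|S|$ agents are better off and at most $|S|$ are worse off. Hence $|S|\le\mu(F)\le k$.

The reduction takes polynomial time and preserves $k$, which proves all the claims.
\end{proof}

\section{Conclusions}\label{sec:concl}

We showed that arborescences with unpopularity margin at most $k$ can be found in polynomial time for every fixed $k$, as can common bases of a partition matroid and a linear matroid. The proof combines the level-transfer argument for skew-symmetric margins with a determinant argument. Together they show that each minimal certificate is determined by at most $4k$ of its levels.

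Two questions remain. The first is whether Theorem~\ref{thm:main} holds for arbitrary matroids. Only Lemma~\ref{lem:anchor} uses linearity, and a general version with any bound $|P|\le f(\delta)$ would give polynomial time for every fixed $k$. The second is whether the problem is fixed-parameter tractable for arborescences, which our lower bound for colorful forests does not exclude.

\begin{thebibliography}{99}\small
\bibitem{AIKM} D.~J. Abraham, R.~W. Irving, T.~Kavitha, and K.~Mehlhorn, \emph{Popular matchings}, SIAM J. Comput. \textbf{37} (2007), 1030--1045.
\bibitem{Alon} N.~Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. \textbf{8} (1999), 7--29.
\bibitem{CGM} P.~M. Camerini, G.~Galbiati, and F.~Maffioli, \emph{Random pseudo-polynomial algorithms for exact matroid problems}, J. Algorithms \textbf{13} (1992), 258--273.
\bibitem{Csaji} G.~Cs\'aji, \emph{Popular matchings under preference variation and an algorithm for popular common bases with integral comparison margins}, arXiv:2310.14288.
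\bibitem{Cygan} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh, \emph{Parameterized algorithms}, Springer, 2015, Chapters 13--14.
\bibitem{DGS} G.~Demange, D.~Gale, and M.~Sotomayor, \emph{Multi-item auctions}, J. Polit. Econ. \textbf{94} (1986), 863--872.
\bibitem{Frank} A.~Frank, \emph{A weighted matroid intersection algorithm}, J. Algorithms \textbf{2} (1981), 328--336.
\bibitem{Gar75} P.~G\"ardenfors, \emph{Match making: assignments based on bilateral preferences}, Behavioral Science \textbf{20} (1975), 166--173.
\bibitem{GS} F.~Gul and E.~Stacchetti, \emph{The English auction with differentiated commodities}, J. Econom. Theory \textbf{92} (2000), 66--95.
\bibitem{IKMT} Y.~Iwamasa, Y.~Kobayashi, R.~Mahara, and K.~Takazawa, \emph{A matroid generalization of weighted popular matching: characterization and algorithm}, arXiv:2610.17744.
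\bibitem{assign} T.~Kavitha, T.~Kir\'aly, J.~Matuschke, I.~Schlotter, and U.~Schmidt-Kraepelin, \emph{The popular assignment problem: when cardinality is more important than popularity}, Proc. SODA 2022, 103--123; arXiv:2110.10984.
\bibitem{branch} T.~Kavitha, T.~Kir\'aly, J.~Matuschke, I.~Schlotter, and U.~Schmidt-Kraepelin, \emph{Popular branchings and their dual certificates}, Math. Program. \textbf{192} (2022), 567--595; arXiv:1912.01854.
\bibitem{arb} T.~Kavitha, K.~Makino, I.~Schlotter, and Y.~Yokoi, \emph{Popular arborescences and their matroid generalization}, ACM Trans. Algorithms \textbf{21} (2025), no.~2, Article 22; preliminary version arXiv:2310.19455.
\bibitem{McC08} R.~M. McCutchen, \emph{The least-unpopularity-factor and least-unpopularity-margin criteria for matching problems with one-sided preferences}, Proc. LATIN 2008, 593--604.
\bibitem{NT} K.~Natsui and K.~Takazawa, \emph{Finding popular branchings in vertex-weighted digraphs}, arXiv:2110.03460.
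\bibitem{Oxley} J.~Oxley, \emph{Matroid theory}, second ed., Oxford University Press, 2011.
\bibitem{Schrijver} A.~Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.
\end{thebibliography}

\end{document}
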